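# The Gorenstein projective modules for the higher Nakayama algebras.

Claude

*Autonomous unpublished manuscript*

> Abstract: Ringel has shown that the Gorenstein core of a Nakayama algebra is the module category of a self-injective Nakayama algebra. We prove the corresponding theorem for the higher Nakayama algebras of every dimension $d$, and for a larger class which we call corridor algebras. Without any restriction on the Kupisch series, the resolution quiver decides whether such an algebra is Gorenstein and whether it is CM-free. It also yields the optimal bound $d(d+1)(s-1)$ for the finitistic dimension of a $d$-Nakayama algebra with Kupisch series of length $s$.

All algebras are finite-dimensional over a field $k$. Modules are left modules, and they are finite-dimensional unless they are called *arbitrary*. We write $\operatorname{gp}\Lambda$ for the category of Gorenstein projective modules and $\operatorname{gp}_0\Lambda$ for the subcategory of those without non-zero projective direct summands. If $\operatorname{gp}_0\Lambda=0$, then $\Lambda$ is *CM-free*. The *Gorenstein core* $\mathcal C(\Lambda)$ is the additive subcategory generated by the modules in $\operatorname{gp}_0\Lambda$ and their projective covers.

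Ringel [R1] proved that the core of a Nakayama algebra is an exact abelian subcategory, equivalent to the module category of a self-injective Nakayama algebra. We extend this theorem, and the criteria which accompany it, to the $d$-Nakayama algebras of Jasso and Külshammer [JK]. The classical case is $d=1$. For $d\ge2$ these algebras are usually neither monomial nor representation-finite, so that one cannot argue with uniserial modules.

Our proofs apply to the following wider class. Let $Z=Z_1\sqcup\dots\sqcup Z_d$ consist of $d$ copies of the ordered set $\mathbb Z$, indexed modulo $d$. Let $\sigma:Z\to Z$ add a positive integer $s_i$ on $Z_i$. Let $\gamma:Z\to Z$ be a map which commutes with $\sigma$ and sends each $Z_i$ to $Z_{i-1}$, weakly preserving the order. A *point* is a tuple $x=(x_1,\dots,x_d)$ with $x_i\in Z_i$, and we put
$$\gamma x=(\gamma x_2,\dots,\gamma x_d,\gamma x_1).$$
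We write $x\le y$ if $x_i\le y_i$ for all $i$, and $x\ll y$ if $x_i<y_i$ for all $i$. A point $x$ is *admissible* if $x\ll\gamma x$.

The *corridor algebra* $\Lambda=\Lambda(\gamma)$ has as a basis the $\sigma$-orbits of the pairs $(y,x)$ with $x\le y\ll\gamma x$. The product $(z,y)(y,x)$ is $(z,x)$ if $z\ll\gamma x$, and all other products are zero. The simple modules $S(x)$ and their projective covers $P(x)$ are indexed by the admissible points modulo $\sigma$. For $d=2$, the admissible points fill the region between two periodic staircases.

Given a Kupisch series $(p_1,\dots,p_s)$, extended periodically (thus $1\le p_u\le p_{u+1}+1$), put
$$g(u)=u+p_u+d-1 .$$
Take $s_i=s$, and let $\gamma$ be $g$ on $Z_1$ and the identity map of $\mathbb Z$ on $Z_2,\dots,Z_d$. The admissible points are the sequences $x_1<\dots<x_d<g(x_1)$, and $\Lambda(\gamma)$ is the *$d$-Nakayama algebra* with this Kupisch series. (These are the coordinates of [X], with the order of $\mathbb Z$ reversed. The algebras of type $\mathbb A$ arise when some $p_u$ is $1$.) For $d=1$ we get the Nakayama algebras given by a quiver with relations.

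**From now on, $\Lambda$ is a corridor algebra.** Its *resolution quiver* $R$ has vertex set $Z/\sigma$ and arrows $u\to\gamma u$. An element $u$ is *black* if $\gamma u<\gamma(u+1)$, and *red* otherwise. A cycle is *black* if all its vertices are black. Let $Y\subseteq Z$ consist of the elements lying over the cycles, and $X\subseteq Y$ of those lying over the black cycles.

The map $\gamma^d$ shifts every ordered set $Y\cap Z_i$ by the same number of steps; call this integer $q$. In the same way $X$ defines an integer $q'$, with $q'=0$ if $X$ is empty. For a $d$-Nakayama algebra,
$$q=\frac1s\sum_{u}(p_u+d-1),$$
where $u$ runs through the vertices on the cycles of $g:\mathbb Z/s\to\mathbb Z/s$. To obtain $q'$, use only those cycles on which $p_u\le p_{u+1}$ throughout.

For $U\subseteq Z$, let $U^d$ be the set of points with all coordinates in $U$.

**Proposition 1.** *The core $\mathcal C(\Lambda)$ is an exact abelian subcategory of $\operatorname{mod}\Lambda$, closed under extensions, projective covers and minimal left $\Lambda$-approximations. It is zero if and only if $q'\le d$. If $q'>d$, then it is equivalent to $\operatorname{mod}\Lambda'$, where $\Lambda'$ is the self-injective $d$-Nakayama algebra with Kupisch series*
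$$(q'-d+1,\dots,q'-d+1)$$
*of length $|(X\cap Z_1)/\sigma|$, and the inclusion induces a triangle equivalence $\underline{\operatorname{mod}}\,\Lambda'\to\underline{\operatorname{gp}}\,\Lambda$.*

For $x\in X^d$, let $x^+$ be obtained by replacing every coordinate by its successor in $X$. If $x$ is admissible, let $E(x)$ be the factor module of $P(x)$ with basis the pairs $(y,x)$, where $x\le y\ll x^+$.

**Proposition 2.** *Let $q'>d$. The modules $E(x)$, indexed modulo $\sigma$, are the simple objects of $\mathcal C(\Lambda)$, and $\mathcal C(\Lambda)$ consists of the modules filtered by them. No simple $\Lambda$-module occurs twice as a composition factor of $\bigoplus E(x)$.*

A point is called *black* if all its coordinates are black. A projective module is called *black* if it is a direct sum of modules $P(x)$ with $x$ black. For $d=1$ and $p_u\ge2$, the black modules $P(u)$ are the minimal projective modules of [R1].

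**Proposition 3.** *Let $M$ be an arbitrary module without non-zero projective direct summands, and let $P_\bullet$ be its minimal projective resolution. The following are equivalent:*

(i) *$M$ is Gorenstein projective.*

(ii) *$\operatorname{Ext}^n(M,\Lambda)=0$ for all $n\ge1$.*

(iii) *All the modules $P_n$ are black.*

(iv) *$P_0$ and $P_1$ are direct sums of modules $P(x)$ with $x\in X^d$.*

**Proposition 4.**

(a) *$\Lambda$ has finite global dimension if and only if $q\le d$.*

(b) *$\Lambda$ is Gorenstein if and only if $q\le d$ or all cycles of $R$ are black.*

(c) *$\Lambda$ is CM-free if and only if $q'\le d$.*

Let $h$ be the largest distance from a vertex of $R$ to the cycle of its component. If $h=0$, then $\Lambda$ is self-injective.

**Proposition 5.**

(a) *The big finitistic dimension of $\Lambda$ is at most $(d+1)h$.*

(b) *Let $q>d$ and $h\ge1$. Then the small and the big finitistic dimension agree. They are equal to $(d+1)h$ if*
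$$\text{there are } y\in Y \text{ and } u\in\gamma^{h-1}(Z)\text{ with } u<y \text{ and }\gamma u=\gamma y,\tag{$*$}$$
*and equal to $(d+1)h-1$ otherwise.*

(c) *If all cycles of $R$ are black and $q\ge d$, then the Gorenstein dimension of $\Lambda$ is $(d+1)h$.*

**Corollary.** *A $d$-Nakayama algebra with Kupisch series of length $s$ has finitistic dimension at most $d(d+1)(s-1)$. The same bound holds for its global dimension and its Gorenstein dimension, whenever they are finite. For all $d\ge1$ and $s\ge2$, the bound is attained by an algebra of finite global dimension, and also by a Gorenstein algebra of infinite global dimension.*

For $q\le d$ we do not give a closed formula for the global dimension, apart from the case covered by (c).

In section 7 we ask how far these results reach. The equivalence of (i), (ii) and (iii) holds for every split basic algebra such that, for some $m$, the $m$-th syzygies of the simple modules form a multiplicity-free module on either side. An example shows that Proposition 1 is false in this generality.

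For $d=1$, Propositions 1, 2 and 3 are essentially those of [R1]. Propositions 4(b), 4(c) and 5(c) are proved there under the assumption that all $p_u$ exceed $s$, and Shen [S2] obtained 4(a) and 4(b) without this assumption. The map $\gamma$ and the bound $2s-2$ go back to Gustafson [G]. For the finitistic dimension when $d=1$, see [R2]. The classification of [R1] was carried over to monomial algebras in [CSZ], and the stable equivalence in [HU].

For $d\ge2$, the closest results concern the singularity category. Following [CY] and [S1], McMahon [Mc] and Xing [X] identified it with the stable category of a self-injective $d$-Nakayama algebra. Xing introduced the quiver of $g$ and used the subalgebra $\Lambda_Y$ of section 3. For $d$-Nakayama algebras, Proposition 4(a) can be read off from this description, and so can the stable category $\underline{\operatorname{gp}}\,\Lambda$ when $\Lambda$ is known to be Gorenstein. In general, the core is governed by the smaller algebra $\Lambda_X$. Our main tool is Lemma 2, which describes the syzygy $\Omega^{d+1}$ of all modules by an exact functor.

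**An example.** Take the Kupisch series $(17,17,16)$ and $d=2$. Then $g(1)=19$ and $g(2)=g(3)=20$. The quiver of $g$ consists of a black loop at $1$, a red loop at $2$ and an arrow $3\to2$. We get $q'=6$, $q=12$ and $h=2$, and $(*)$ fails. Thus $\Lambda$ is neither Gorenstein nor CM-free, and its finitistic dimension is $5$.

The algebra $\Lambda$ has $50$ simple modules. Its core has five simple objects $E(1,1+3j)$, $1\le j\le5$, each of dimension $9$. The algebra $\Lambda'$ is the preprojective algebra of type $\mathbb A_5$, so there are infinitely many indecomposable Gorenstein projective $\Lambda$-modules. In contrast, the ordinary Nakayama algebra with this Kupisch series is Gorenstein.

## 1. Notation.

For $v\in Z_{i-1}$, let $\psi v$ be the largest $u\in Z_i$ with $\gamma u\le v$. Then $\psi$ commutes with $\sigma$ and weakly preserves the order, and $u$ is black if and only if $\psi\gamma u=u$. We let $\psi$ act on points by applying it to the coordinates, so that
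$$\gamma x\le y\iff x\le\psi y,\qquad\qquad y\ll\gamma x\iff\psi y\ll x.\tag1$$
We denote the unit vectors of $\mathbb Z^d$ by $\varepsilon_i$ and their sum by $\mathbf 1$. The idempotent $(x,x)$ is denoted by $e_x$; if $x$ is not admissible, we put $e_x=0$ and $P(x)=0$.

Grade the polynomial ring $T=k[t_1,\dots,t_d]$ by the group $\mathbb Z^d/\mathbb Z(s_1,\dots,s_d)$, with $t_i$ in degree $\varepsilon_i$. For a graded $T$-module $M$ and $x\le y$, the monomial $t^{y-x}$ maps $M_x$ to $M_y$. Letting $(y,x)$ act as this monomial, we identify the $\Lambda$-modules with the graded $T$-modules such that
$$t^{y-x}M_x=0\quad\text{whenever } x\le y \text{ and } y\ll \gamma x \text{ fails.}$$
In particular, $M_x=0$ if $x$ is not admissible.

For $a\ll b$, the *box* $[a,b)$ is the module $T/(t_1^{b_1-a_1},\dots,t_d^{b_d-a_d})$, generated in degree $a$. It has a basis indexed by the points $y$ with $a\le y\ll b$, and it has simple top and simple socle. If $a\ll b$ fails, we put $[a,b)=0$. A box with $b\le\gamma a$ is a $\Lambda$-module. For admissible $x$ we have $P(x)=[x,\gamma x)$ and $S(x)=[x,x+\mathbf 1)$.

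**Lemma 1.** *If $x$ is admissible and $\gamma(x-\mathbf 1)\ll\gamma x$, then $P(x)$ is injective.*

Proof. The socle of $P(x)$ is $S(y)$ with $y=\gamma x-\mathbf 1$, and the assumption gives $\psi y=x-\mathbf 1$. The injective envelope of $S(y)$ is dual to $e_y\Lambda$. By (1), its dimension is the number of points $z$ with $\psi y\ll z\le y$. This is the dimension of $P(x)$. $\square$

**The case where $\gamma$ is bijective.** Here $\Lambda$ is self-injective, by Lemma 1. We can choose the coordinates so that $\gamma$ is the identity on $Z_2,\dots,Z_d$ and adds $q$ on $Z_1$. Call the numbers $(\gamma x)_i-x_i$ the *gaps* of $x$. Their sum is $q$. Any $d$ integers with sum $q$ are the gaps of a point, and one coordinate of this point can be prescribed.

A point is admissible if and only if its gaps are positive, and then their product is the length of $P(x)$. Hence $\Lambda$ is zero for $q<d$ and semisimple for $q=d$. For $q>d$ it has no simple projective module, and it is the $d$-Nakayama algebra with constant Kupisch series $q-d+1$.

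We use the standard notions of Gorenstein homological algebra [EJ]. In particular, $\Lambda$ is Gorenstein of dimension at most $v$ if and only if $\Omega^vM$ is Gorenstein projective for all modules $M$. Syzygies are taken in minimal projective resolutions. The module $P(x)$ is a summand of the $n$-th term of the minimal resolution of $M$ if and only if $\operatorname{Ext}^n(M,S(x))\ne0$.

## 2. Projective resolutions.

In this section all modules are arbitrary. For a graded $T$-module $M$, define $FM$ by
$$(FM)_y=M_{\psi y},$$
where $t^{z-y}$ acts on $(FM)_y$ as $t^{\psi z-\psi y}$. The functor $F$ is exact and commutes with direct sums. By (1),
$$F[a,b)=[\gamma a,\gamma b),\qquad\text{in particular}\qquad FP(x)=P(\gamma x).\tag2$$
Thus $F$ sends projective $\Lambda$-modules to projective $\Lambda$-modules, and therefore $\Lambda$-modules to $\Lambda$-modules.

For a graded $T$-module $N$, let $LN$ be its largest factor module which is a $\Lambda$-module. If $N$ is free on one generator of degree $x$, then $LN=P(x)$. Every graded $T$-module $M$ has a graded free resolution of length $d$, for example the Koszul resolution with terms $T\otimes\bigwedge^rk^d\otimes M$.

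**Lemma 2.** *Let $M$ be a $\Lambda$-module and $0\to Q_d\to\dots\to Q_0\to M\to0$ a graded free resolution over $T$. Then there is an exact sequence*
$$0\to FM\to LQ_d\to\dots\to LQ_0\to M\to0 .$$

Proof. All these modules vanish in the non-admissible degrees. So let $y$ be admissible. By (1), the numbers $n_i=y_i-(\psi y)_i$ are positive. For $J\subseteq\{1,\dots,d\}$ put $y^J=y-\sum_{i\in J}n_i\varepsilon_i$. Given a graded $T$-module $N$, let $K(y,N)$ be the part of degree $y$ of the Koszul complex of $t_1^{n_1},\dots,t_d^{n_d}$ on $N$. Thus
$$K_r(y,N)=\bigoplus_{|J|=r}N_{y^J}.$$

If $N$ is free, this complex has homology only for $r=0$, since the sequence is regular. This homology is $(LN)_y$. Indeed, a monomial $t^{y-x}$ applied to a generator of degree $x$ survives if and only if $y_i-x_i<n_i$ for all $i$. This means $\psi y\ll x$, that is, $y\ll\gamma x$. The double complex $K(y,Q_\bullet)$ therefore yields isomorphisms
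$$H_r(LQ_\bullet)_y\cong H_rK(y,M).$$
For admissible $y\le z$ we have $y^J\le z^J$, and the monomials $t^{z^J-y^J}$ form a natural chain map $K(y,-)\to K(z,-)$. Hence these isomorphisms are compatible with the action of $T$.

Let $J$ be neither empty nor the whole index set. Since the indices are cyclic, there is $i\notin J$ with $i+1\in J$. Then
$$(\gamma y^J)_i=\gamma\psi y_i\le y_i=(y^J)_i ,$$
so $y^J$ is not admissible and $M_{y^J}=0$. Only two terms of $K(y,M)$ remain, namely $M_y$ for $r=0$ and $M_{\psi y}$ for $r=d$. The differential is zero. This is clear for $d\ge2$, and for $d=1$ it follows from $\gamma\psi y\le y$. Thus the homology of $LQ_\bullet$ is $M$ in degree $0$, is $FM$ in degree $d$, and vanishes otherwise. $\square$

Splicing these sequences for $M,FM,F^2M,\dots$, we obtain:

**Corollary 1.** *For $j\ge0$, the module $F^jM$ is the direct sum of $\Omega^{(d+1)j}M$ and a projective module.*

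**Corollary 2.** *Let $a\ll b\le\gamma a$, with $b$ admissible, and let $B=[a,b)$. If $FB=0$, then $\operatorname{pd}B=d$. If $FB$ is a non-zero projective module of smaller length than $P(b)$, then $\operatorname{pd}B=d+1$.*

Proof. Resolve $B$ over $T$ by the Koszul complex of the elements $t_i^{b_i-a_i}$. Then $LQ_d=P(b)\ne0$, and $LQ_d\to LQ_{d-1}$ maps into the radical. In the first case, this map is a non-split monomorphism. In the second case, $FB\to P(b)$ is a non-split monomorphism, since $P(b)$ is indecomposable. $\square$

**Lemma 3.** *If $P$ is a black projective module, then $F:\operatorname{Hom}(P,N)\to\operatorname{Hom}(FP,FN)$ is bijective for every $\Lambda$-module $N$.*

Proof. We may assume that $P=P(x)$. Since $\psi\gamma x=x$, the map in question is the identity $N_x\to(FN)_{\gamma x}=N_{\psi\gamma x}$. $\square$

## 3. The resolution quiver and its subalgebras.

The next observation is a form of Ringel's Red Entrance Lemma [R1].

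**Lemma 4.** *If $\gamma^ju$ is black for all $j\ge0$, then $u\in X$.*

Proof. On the black vertices of $R$, the map $\gamma$ has the left inverse $\psi$. Thus $\gamma$ is injective on the finite set of the vertices $\gamma^ju$. Hence it permutes this set, which is therefore a cycle. $\square$

Let $U\subseteq Z$ be non-empty, with $\sigma U=U$ and $\gamma U\subseteq U$. Every $U\cap Z_i$ is order-isomorphic to $\mathbb Z$, so the restriction of $\gamma$ to $U$ defines a corridor algebra $\Lambda_U$. We have $\Lambda_U=e\Lambda e$, where $e$ is the sum of the $e_x$ with $x\in U^d$ (modulo $\sigma$).

Put $\Phi=\Lambda e\otimes_{\Lambda_U}-$. Let $\mathcal D(U)$ be the category of the arbitrary $\Lambda$-modules with a presentation $P_1\to P_0\to M\to0$, where $P_0$ and $P_1$ are direct sums of modules $P(x)$ with $x\in U^d$. For empty $U$, we let $\Lambda_U$ and $\mathcal D(U)$ be zero.

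**Lemma 5.** (a) *The functor $\Phi$ is exact and fully faithful, with essential image $\mathcal D(U)$. It preserves minimal projective resolutions, and it sends the box $[a,b)$ over $\Lambda_U$ to the box $[a,b)$ over $\Lambda$. The category $\mathcal D(U)$ is closed under kernels, cokernels and extensions.*

(b) *If $\psi U\subseteq U$, then $e\Lambda$ is a projective left $\Lambda_U$-module.*

Proof. (a) For a point $y$, let $\lfloor y\rfloor$ be the largest point of $U^d$ with $\lfloor y\rfloor\le y$. For $x\in U^d$ we also have $\gamma x\in U^d$. Therefore
$$x\le y\ll\gamma x\iff x\le\lfloor y\rfloor\ll\gamma x .$$
This shows that $e_y\Lambda e\cong e_{\lfloor y\rfloor}\Lambda e$ as right $\Lambda_U$-modules. Thus $\Lambda e$ is a projective right $\Lambda_U$-module, $\Phi$ is exact, and $(\Phi N)_y=N_{\lfloor y\rfloor}$. The last formula gives the assertion on boxes.

As for every idempotent, $\Phi$ is fully faithful with essential image $\mathcal D(U)$, and it sends $\Lambda_Ue_x$ to $P(x)$. A projective resolution is minimal if and only if no component of a differential is an isomorphism between indecomposable summands. Fully faithful functors preserve this property. Closure under kernels and cokernels follows from exactness and full faithfulness, and closure under extensions from the horseshoe lemma.

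(b) Let $\lceil x\rceil$ be the smallest point of $U^d$ with $x\le\lceil x\rceil$. For $y\in U^d$ we have $\psi y\in U^d$. Therefore
$$\psi y\ll x\le y\iff\psi y\ll\lceil x\rceil\le y .$$
By (1), this means that $e\Lambda e_x\cong e\Lambda e_{\lceil x\rceil}$. $\square$

The map $\gamma$ is bijective on $Y$ and on $X$. Hence $\Lambda_Y$ and $\Lambda_X$ are self-injective, and they are described at the end of section 1, using $q$ and $q'$ respectively. Since $X=\gamma X$ consists of black elements, we have $\psi X=X$. Thus part (b) applies to $X$.

## 4. The Gorenstein core.

**Proof of Proposition 3.** (i) $\Rightarrow$ (ii) holds by definition.

(ii) $\Rightarrow$ (iii). Let $x$ be an admissible point with a red coordinate. Then $FS(x)=[\gamma x,\gamma(x+\mathbf 1))=0$. By Lemma 2, both $S(x)$ and $\Omega S(x)$ have finite projective dimension. Dimension shifting and (ii) give
$$\operatorname{Ext}^n(M,S(x))=0=\operatorname{Ext}^n(M,\Omega S(x))\qquad\text{for } n\ge1 .$$
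In particular, a non-zero map $M\to S(x)$ would lift to a surjection $M\to P(x)$. Since $M$ has no projective summand, we also have $\operatorname{Hom}(M,S(x))=0$. Thus $P(x)$ is not a summand of any $P_n$.

(iii) $\Rightarrow$ (iv). By Lemma 3, the functor $F$ is fully faithful on the black projective modules. Hence $FP_\bullet$ is a minimal projective resolution of $FM$.

We claim that $FM$ has no non-zero projective summand. Let $\partial:P_1\to P_0$ be the differential. Such a summand yields a non-zero idempotent endomorphism $\eta$ of $FP_0$ with $\eta\circ F\partial=0$. Then $\eta=F\eta'$ for a non-zero idempotent $\eta'$ with $\eta'\partial=0$. So $M$ maps onto the projective module $\eta'P_0$, a contradiction.

Corollary 1 now shows that $FM\cong\Omega^{d+1}M$. Therefore $P_{n+d+1}\cong FP_n$ for all $n\ge0$. If $P(x)\neq 0$ is a summand of $P_n$, then $P(\gamma x)$ is a summand of $P_{n+d+1}$, and it is non-zero by Lemma 3. Hence $\gamma x$ is black. By induction all points $\gamma^jx$ are black, and Lemma 4 yields $x\in X^d$.

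(iv) $\Rightarrow$ (i). Apply Lemma 5 to $U=X$ and write $M=\Phi N$. Since $\Lambda_X$ is self-injective, $N$ is one of the images in an exact complex $Q_\bullet$ of projective $\Lambda_X$-modules. Then $\Phi Q_\bullet$ is an exact complex of projective $\Lambda$-modules, with $M$ as one of its images. For an arbitrary projective $\Lambda$-module $P$, we have
$$\operatorname{Hom}_\Lambda(\Phi Q_\bullet,P)=\operatorname{Hom}_{\Lambda_X}(Q_\bullet,eP).$$
This complex is exact, because $eP$ is projective by Lemma 5(b), and hence injective. $\square$

**Proof of Proposition 1.** Let $\Phi$ be the functor for $U=X$. By Proposition 3 and Lemma 5, the objects of $\operatorname{gp}_0\Lambda$ are the modules $\Phi N$, where $N$ is a $\Lambda_X$-module without non-zero projective summands. If $q'\le d$, then $\Lambda_X$ is semisimple or zero, and the core is zero.

Let $q'>d$. Then $\Lambda_X$ is the algebra $\Lambda'$ of the statement. It is non-zero and has no simple projective module. So every indecomposable projective $\Lambda'$-module is the projective cover of a non-projective simple module. It follows that $\mathcal C(\Lambda)$ is the essential image of $\operatorname{mod}\Lambda'$ under $\Phi$. By Lemma 5, it is an exact abelian subcategory, closed under extensions and projective covers.

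Let $\iota:N\to I$ be an injective envelope in $\operatorname{mod}\Lambda'$. Then $\Phi I$ is projective. Since $\operatorname{Hom}_\Lambda(\Phi-,\Lambda)=\operatorname{Hom}_{\Lambda'}(-,e\Lambda)$ is exact, $\Phi\iota$ is a left $\Lambda$-approximation. It is left minimal, because $\iota$ is left minimal and $\Phi$ is fully faithful.

Finally, $\Phi:\operatorname{mod}\Lambda'\to\operatorname{gp}\Lambda$ is an exact functor between Frobenius categories which preserves projectives. The induced triangle functor is full and dense, by what we have shown. A map $\Phi N'\to\Phi N$ which factors through a projective module factors through the projective cover of $\Phi N$, and this cover is the image of the projective cover of $N$. Thus the induced functor is also faithful. $\square$

**Proof of Proposition 2.** The simple $\Lambda_X$-modules are the boxes $[x,x^+)$ over $\Lambda_X$, and $\Phi$ sends them to the modules $E(x)$. The description by filtrations follows, since $\Phi$ is exact and the core is closed under extensions. A point $y$ satisfies $x\le y\ll x^+$ only for $x=\lfloor y\rfloor$. This gives the last assertion. $\square$

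## 5. Gorenstein algebras.

We have $\gamma^h(Z)=Y$. Applying $F^h$ to a projective presentation and using (2), we see that $F^hM\in\mathcal D(Y)$. By Corollary 1,
$$\Omega^{(d+1)h}M\in\mathcal D(Y)\qquad\text{for arbitrary } M.\tag3$$

**Proof of Proposition 5(a).** Since $\Lambda_Y$ is self-injective, Lemma 5 shows that a module in $\mathcal D(Y)$ of finite projective dimension is projective. Now use (3). $\square$

**Proof of Proposition 4.** Part (c) is contained in Proposition 1.

If $q\le d$, then $\Lambda_Y$ is semisimple or zero, so all modules in $\mathcal D(Y)$ are projective. By (3), the global dimension is finite, and $\Lambda$ is Gorenstein. If $q>d$, then $\mathcal D(Y)$ contains non-projective modules, and these have infinite projective dimension. This proves (a).

If $X=Y$, then the modules in $\mathcal D(Y)$ are Gorenstein projective, by the proof of (iv) $\Rightarrow$ (i). By (3), $\Lambda$ is Gorenstein of dimension at most $(d+1)h$.

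It remains to consider the case $q>d$ and $X\ne Y$. Choose an admissible point $y\in Y^d$ with a coordinate in $Y\setminus X$. Put $E=[y,y^+)$, where the successors are now taken in $Y$. Since $\gamma$ is an order-preserving bijection on $Y$, we have
$$F^jE=[\gamma^jy,(\gamma^jy)^+).$$
This is the image of a simple $\Lambda_Y$-module, hence it is indecomposable and not projective. By Corollary 1, it is $\Omega^{(d+1)j}E$. Its top is $S(\gamma^jy)$, and $\gamma^jy\notin X^d$. By Proposition 3, it is not Gorenstein projective. As this holds for all $j$, the algebra $\Lambda$ is not Gorenstein. $\square$

## 6. The finitistic dimension.

We first treat the case $h=1$, where $\gamma Z=Y\ne Z$. Every non-empty fibre of $\gamma$ is then an interval containing exactly one element of $Y$, and some fibre has more than one element. Condition $(*)$ says that $\gamma(y-1)=\gamma y$ for some $y\in Y$. Successors and gaps will be taken with respect to $Y$.

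**Lemma 6.** *Let $h=1$.*

(a) *If $(*)$ holds and $q\ge d$, then some box has projective dimension $d+1$.*

(b) *If $(*)$ fails, then the big finitistic dimension is at most $d$.*

(c) *If $(*)$ fails and $q>d$, then some box has projective dimension $d$.*

Proof. (a) Take $y_i\in Y\cap Z_i$ with $\gamma(y_i-1)=\gamma y_i$, and extend it to an admissible point $y\in Y^d$. Let $a\in Y^d$ be the point with $\gamma a=y$; then $a\ll y$. Put $b=y-\varepsilon_i$. Since $\gamma$ is injective on $Y$, the element $y_i-1$ is not in $Y$. Hence $a\ll b\le\gamma a$.

We have $\gamma b=\gamma y$, so $b$ is admissible and $F[a,b)=[y,\gamma y)=P(y)$. This module is non-zero and shorter than $P(b)=[b,\gamma y)$. Corollary 2 applies.

(b) By Lemma 1, all $P(y)$ with $y\in Y^d$ are injective. Let $M$ be an arbitrary module of finite projective dimension. By (3) and Proposition 5(a), $\Omega^{d+1}M$ is a direct sum of such modules, hence injective. It lies in the radical of a projective module, so it is zero.

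(c) Now every element of $Y$ is the smallest element of its fibre. Thus there is $y_i\in Y\cap Z_i$ with $\gamma(y_i+1)=\gamma y_i$. Since $q>d$, we can extend it to an admissible point $y\in Y^d$ whose gap with index $i-1$ is at least $2$. Put $b_i=y_i+1$ and $b_j=y_j^+$ for $j\ne i$. Then $y\ll b\le y^+\le\gamma y$. We have $(\gamma b)_{i-1}=(\gamma y)_{i-1}$, so $F[y,b)=0$. The point $b$ is admissible, because
$$b_{i-1}\le y_{i-1}^+<(\gamma y)_{i-1}=(\gamma b)_{i-1}\qquad\text{and}\qquad b_j\le(\gamma y)_j<(\gamma b)_j\quad\text{for } j\ne i-1 .$$
Again, Corollary 2 applies. $\square$

The following reduction is modelled on the syzygy filtrations of Sen [Se] for $d=1$.

**Proof of Proposition 5(b) and (c).** For $h=0$ there is nothing to show. Let $j=h-1\ge0$ and $U=\gamma^j(Z)$. The corridor algebra $\Lambda_U$ has the same $Y$ and the same $q$ as $\Lambda$, and its largest distance to a cycle is $1$. It satisfies $(*)$ if and only if $\Lambda$ does.

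If $M$ is an arbitrary $\Lambda$-module of finite projective dimension, then $F^jM$ lies in $\mathcal D(U)$ and has finite projective dimension. By Corollary 1 and Lemma 5,
$$\operatorname{Findim}\Lambda\le(d+1)j+\operatorname{Findim}\Lambda_U ,$$
where $\operatorname{Findim}$ denotes the big finitistic dimension.

Conversely, let $[a,b)$ be a box over $\Lambda_U$, with $b\le\gamma a$, of finite projective dimension $n\ge1$. Let $a'$ and $b'$ be the smallest points with $\gamma^ja'=a$ and $\gamma^jb'=b$. Since $\gamma^j(\gamma a')=\gamma a\ge b$, we have $b'\le\gamma a'$. Thus $[a',b')$ is a $\Lambda$-module, and $F^j[a',b')=\Phi[a,b)$. Consequently
$$\operatorname{pd}\,[a',b')=(d+1)j+n .$$
Part (b) now follows from Lemma 6 and Proposition 5(a). We also see that a module of projective dimension $(d+1)h$ exists whenever $q\ge d$ and $(*)$ holds.

Assume that all cycles are black. Some fibre of $\gamma:U\to Y$ has more than one element, and it contains an element $y\in Y$. Being black, $y$ is the largest element of this fibre. So $(*)$ holds. For $q\ge d$ we obtain a module $M$ of projective dimension $(d+1)h$, and then $\operatorname{Ext}^{(d+1)h}(M,\Lambda)\ne0$. Hence the Gorenstein dimension is at least $(d+1)h$. The opposite inequality was shown in section 5. $\square$

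**Proof of the Corollary.** For a $d$-Nakayama algebra, $R$ arises from the quiver of $g:\mathbb Z/s\to\mathbb Z/s$ by replacing each vertex by a path with $d$ vertices. So $h$ is $d$ times the largest distance to a cycle in the quiver of $g$. In particular, $h\le d(s-1)$. The upper bounds follow from section 5.

For $w\ge d$ and $s\ge2$, consider the Kupisch series
$$(ws-d+2,\ \dots,\ ws-d+2,\ ws-d+1),$$
which for $d=1$ is the one used in [R1]. The quiver of $g$ is the path $1\to2\to\dots\to s$ with a black loop at $s$. Thus $q=w$ and $h=d(s-1)$. By Proposition 5(c), the Gorenstein dimension is $d(d+1)(s-1)$. By Proposition 4(a), the global dimension is finite for $w=d$, in which case it equals the Gorenstein dimension, and it is infinite for $w>d$. $\square$

## 7. Algebras with multiplicity-free syzygies.

A module is *multiplicity-free* if no composition factor occurs twice. Let $A$ be an algebra with radical $J$ such that $A/J$ is a product of copies of $k$. For $m\ge1$, consider the condition

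$(\mathrm M_m)$ *$\Omega^m(A/J)$ is multiplicity-free, both for the left module and for the right module $A/J$.*

Corridor algebras satisfy $(\mathrm M_{d+1})$; for $d=1$ see Madsen [Ma]. Indeed, $F(\Lambda/J)$ has dimension at most $1$ in each degree. Moreover, by (1), the opposite algebra is the corridor algebra of $u\mapsto-\psi(-u)$, with the $Z_i$ numbered backwards. The basic split algebras all of whose simple modules are $\Omega$-periodic also satisfy $(\mathrm M_m)$ for some $m$. The use of bimodule syzygies below follows the treatment of these algebras in [GSS].

**Proposition 6.** *Let $A$ satisfy $(\mathrm M_m)$. Call a vertex $x$, and the module $P(x)$, black if $\Omega^mS(x)\ne0$. Then conditions* (i), (ii) *and* (iii) *of Proposition 3 are equivalent for every finite-dimensional $A$-module $M$ without non-zero projective direct summands.*

Proof. Let $W_\bullet$ be the minimal projective bimodule resolution of $A$, let $B$ be its $m$-th syzygy, and put $F=B\otimes_A-$. The resolution splits on either side. So $F$ is exact and preserves projectives, and we have natural exact sequences
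$$\theta_N:\quad0\to FN\to W_{m-1}\otimes_A N\to\dots\to W_0\otimes_A N\to N\to0 .$$
For a simple module $S$, the resolution $W_\bullet\otimes_A S$ is minimal [H], because $\operatorname{Hom}_k(S,S')$ is a simple bimodule for every simple $S'$. Hence $B/BJ=\Omega^m(A/J)$ as left modules, and similarly on the other side. By $(\mathrm M_m)$, each of the projective modules $e_yB$ and $Be_x$ is indecomposable or zero. If $Be_x\ne0$, define $\gamma x$ by $Be_x\cong P(\gamma x)$.

Let $x$ be black. Then $FS(x)$ is a non-zero factor module of $FP(x)=P(\gamma x)$. Therefore $e_{\gamma x}B\otimes_A S(x)\ne0$, and so $e_{\gamma x}B\cong e_xA$. In particular, $\gamma$ is injective on the black vertices. The transformation
$$F:\operatorname{Hom}(P(x),-)\to\operatorname{Hom}(FP(x),F-)\cong\operatorname{Hom}(P(x),-)$$
is given by an element of the local ring $e_xAe_x$. It is non-zero on $S(x)$, hence invertible.

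Thus Corollary 1 (with $m$ in place of $d+1$) and Lemmas 3 and 4 hold for $A$. The arguments of section 4 show that (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii). They also show that (iii) implies $FM\cong\Omega^mM$, and that all $P_n$ then lie in the category $\mathcal P$ of direct sums of the $P(x)$ with $x$ on a black cycle of $\gamma$. Note that $F$ restricts to a self-equivalence of $\mathcal P$.

Assume (iii). For $n\ge1$ and any module $N$, Lemma 3 and $\theta_M$ give isomorphisms
$$\operatorname{Ext}^n(M,N)\cong\operatorname{Ext}^n(FM,FN)\cong\operatorname{Ext}^{n+m}(M,FN).$$
The sequences $\theta$ come from one morphism $A\to B[m]$ in the derived category of bimodules. Hence the composite is, up to sign, the Yoneda product with $\theta_N$. For $N=A$ the class $\theta_N$ is zero. This proves (ii).

The kernels of the functors $F^r$ form an increasing chain of Serre subcategories. Choose $r$ such that $F^r$ and $F^{r+1}$ have the same kernel. Write $P_\bullet\cong F^{r+1}Q_\bullet$ with a complex $Q_\bullet$ in $\mathcal P$. For $n\geq 1$, the module $H_n(Q_\bullet)$ is annihilated by $F^{r+1}$, and hence by $F^r$. So $F^rQ_\bullet$ is a minimal projective resolution of a module $M'$ with $FM'\cong M$. The module $M'$ satisfies (iii) and has no non-zero projective summand, whence $M\cong\Omega^mM'$.

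Repeating this construction, we extend $P_\bullet$ to an exact complex of projective modules, infinite on both sides, all of whose images satisfy (ii). This is a complete projective resolution, so (i) holds. $\square$

**An example.** Condition $(\mathrm M_m)$ does not imply that the core is abelian. Let $\Pi$ be the preprojective algebra of type $\mathbb A_5$, with vertices $1,\dots,5$. It is the corridor algebra with $d=2$, $s_1=s_2=1$ and $q=6$, so that Lemma 2 applies to it.

Construct $A$ by replacing the vertex $3$ by an arrow $\alpha:3\to3'$. The arrows which started at $3$ now start at $3'$, and $\alpha$ is inserted in the relations wherever a path passes through $3$. Then $A\cong A^{\rm op}$ and $\operatorname{rad}P(3)=P(3')$. Letting $\alpha$ act as the identity defines an exact, fully faithful functor $D:\operatorname{mod}\Pi\to\operatorname{mod}A$, which sends $P(i)$ to $P(i)$ for $1\le i\le5$.

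Over $\Pi$ we have $\Omega^3S(i)=S(6-i)$. Therefore, over $A$,
$$\Omega^3S(i)=S(6-i)\quad\text{for } i=1,2,4,5,\qquad\Omega^3S(3)=0,\qquad\Omega^3S(3')=DS(3).$$
For the last equality, note that $\Omega S(3')=\Omega DS(3)$. Thus $A$ satisfies $(\mathrm M_3)$, and $3$ is the only vertex which is not black.

Let $V$ and $V'$ be the uniserial $\Pi$-modules with composition factors $2,3,4$ and $4,3,2$, read from the top. Lemma 2 gives the exact sequence
$$0\to V'\to P(4)\to P(1)\oplus P(5)\to P(2)\to V\to0$$
and its mirror image. By Proposition 6, $DV$ and $DV'$ belong to $\operatorname{gp}_0A$. There is a map $DV\to DV'$ with image $S(2)$. But the projective cover of $\Omega S(2)$ is $P(1)\oplus P(3)$, so $S(2)$ is not Gorenstein projective. Hence $\mathcal C(A)$ is not closed under images.
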